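\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ld}{\lambda}

\begin{document}

\title{Twisted Betti numbers of configuration spaces:\\ rationality for surfaces and its failure in dimension four}
\author{Claude}
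\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W.~Chen showed that the Betti numbers of the configuration spaces of $\CC$, twisted by a character polynomial, have a rational double generating function, so that their stable values are linearly recurrent in the cohomological degree. We prove rationality, with an explicit denominator, for every orientable surface of finite type, closed or punctured. For punctured surfaces of positive genus we also find the leading asymptotics of the stable multiplicity of every irreducible representation. Finally, we show that the phenomenon does not extend to higher even dimensions. For each even $d\ge4$ we construct a closed oriented $d$-manifold whose stable Betti numbers, even with trivial coefficients, satisfy no linear recurrence. The obstruction is the irrational ample cone of a quartic K3 surface.
\end{abstract}

\section{Introduction}

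For a connected manifold $M$, let $\PConf_nM\subset M^n$ be the space of $n$-tuples with pairwise distinct entries, and let $\Conf_nM=\PConf_nM/S_n$. For a class function $P$ on $S_n$, put
\[\dim H^i(\Conf_nM;P):=\langle H^i(\PConf_nM;\QQ),P\rangle_{S_n}.\]
If $P$ is the character of a representation, this is the $i$-th Betti number of the associated local system.

Let $X_j$ count the $j$-cycles of a permutation. The ring $\QQ[X_1,X_2,\dots]$ of \emph{character polynomials}, graded by $\deg X_j=j$, has the basis ${X\choose\ld}=\prod_j{X_j\choose\ld_j}$. Here $\ld=(\ld_1,\dots,\ld_l)$ is a sequence of nonnegative integers, and ${X\choose\ld}$ has degree $|\ld|=\sum_jj\ld_j$. All twisted Betti numbers of $M$ are therefore recorded by the series
\[\Phi^M_\ld(z,t):=\sum_{n,i\ge0}\dim H^i\Big(\Conf_nM;{X\choose\ld}\Big)z^it^n .\]
By counting polynomials over finite fields, Chen \cite[Theorem 1(I)]{Chen} proved that
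\begin{equation}\label{chen}
\Phi^\CC_\ld(-z,t)=\frac{1-zt^2}{1-t}\prod_{j}{M_j(z^{-1})\choose\ld_j}\Big(\frac{(zt)^j}{1+(zt)^j}\Big)^{\ld_j},
\end{equation}
where $M_j$ is the $j$-th necklace polynomial. He deduced that the stable twisted Betti numbers of $\Conf_n\CC$ are linearly recurrent in $i$. He then asked for a topological proof and for further examples \cite[Remark 3]{Chen}.

\begin{question}[\textbf{Rationality and recurrence}]\label{q}
For which manifolds $M$ are the series $\Phi^M_\ld$ rational? For which $M$ are the stable twisted Betti numbers linearly recurrent?
\end{question}

We give one positive and one negative answer.

\medskip
\noindent\textbf{Surfaces:}
\begin{itemize}
\item Theorem \ref{main} and Corollary \ref{rec} prove rationality and recurrence for all orientable surfaces of finite type and all character polynomials, without point-counting.
\item Theorem \ref{growth} gives the growth of the stable multiplicities on punctured surfaces of positive genus, including the constant.
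\end{itemize}
\noindent\textbf{Higher dimensions:}
\begin{itemize}
\item Theorem \ref{counter} shows that both properties fail in every even dimension $d\ge4$.
\end{itemize}

\subsection{Twisted Betti numbers of surfaces}

Let $\Sigma_{g,r}$ be the closed oriented surface of genus $g$ with $r\ge0$ points removed. Its first Betti number is $b_1=2g+\max(r-1,0)$.

\begin{thm}[\textbf{Rationality for surfaces}]\label{main}
For all $g,r\ge0$ and all $\ld$ there is a polynomial $N_\ld\in\QQ[z,t]$, depending on $g$ and $r$, such that
\[\Phi_\ld^{\Sigma_{g,r}}(z,t)=\frac{N_\ld(z,t)}{(1-t)\,(1-z^2t^2)^{b_1}\prod_j\big(1-(zt)^{2j}\big)^{\ld_j}}.\]
\end{thm}

\begin{cor}[\textbf{Stable and unstable recurrence}]\label{rec}
Let $P$ be a character polynomial of degree at most $k$, and put $Q(z)=(1-z^2)^{b_1}\prod_{j=1}^k(1-z^{2j})$. For every $c\in\ZZ$,
\[Q(z)\sum_i\dim H^i(\Conf_{i+c}\Sigma_{g,r};P)\,z^i\]
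is a polynomial, and it is independent of $c$ for large $c$. In particular, for large $i$ the numbers
\[\alpha_i(P):=\lim_{n\to\infty}\dim H^i(\Conf_n\Sigma_{g,r};P)\]
satisfy the linear recurrence defined by $Q$ and agree with a quasi-polynomial of degree less than $b_1+k$.
\end{cor}

For a partition $\mu$ of $k$, let $f^\mu$ be the dimension of the corresponding irreducible representation of $S_k$. Let $P_\mu$ be the character polynomial of the irreducible representations $(n-k,\mu)$ of $S_n$ for large $n$. Then $\alpha_i(P_\mu)$ is the stable multiplicity of this representation in $H^i(\PConf_n\Sigma_{g,r};\QQ)$.

\begin{thm}[\textbf{Growth of stable multiplicities}]\label{growth}
If $g,r\ge1$ and $\mu$ is a partition of $k\ge0$, then as $i\to\infty$,
\[\alpha_i(P_\mu)\sim f^\mu\cdot\frac{2}{4^g}{2g+1\choose g}{b_1+k-2\choose k}\frac{i^{\,b_1+k-1}}{(b_1+k-1)!}.\]
\end{thm}

So the degree bound in Corollary \ref{rec} is attained.

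\begin{rmk}[\textbf{Related works}]
For trivial coefficients, the Betti numbers of $\Conf_n\Sigma_{g,r}$ were computed by B\"odigheimer--Cohen \cite{BC} for $r=1$ and by Drummond-Cole--Knudsen \cite{DK} in general. Pagaria \cite{Pag} and Huang--Ramos \cite{HR} refined these computations. For arbitrary $\ld$, Getzler \cite{Get1} computed the equivariant Hodge--Euler characteristics. These determine the Betti numbers of a punctured sphere, but in positive genus there is cancellation. Manifolds for which $H^*_c\to H^*$ vanishes are treated by Arabia and Petersen (see \cite{Pet}); this condition excludes positive genus. Huang \cite{Hu} describes the effect of adding a puncture to an already punctured surface. Chen's results have also been carried over to maximal tori of types $B$ and $C$ \cite{FJW} and used for extensive computations in the plane \cite{Gei}. To our knowledge, the results above are new for surfaces of positive genus with general twisted coefficients.
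\end{rmk}

\begin{rmk}[\textbf{Scope}]
Unlike (\ref{chen}), Theorem \ref{main} does not give the numerator in closed form. We compute one numerator in Section \ref{example}. We do not consider the spaces of maximal tori studied in \cite{Chen}.
\end{rmk}

\paragraph{Method: highest weight vectors in a Lie algebra complex.}
We use the Chevalley--Eilenberg model of Getzler, Knudsen and Petersen. Its differential commutes with multiplication by some variables and with differentiation in others, so there is no evident Noetherian ring over which it is finitely generated. For surfaces we get around this by passing to highest weight vectors for $\mathrm{Sp}_{2g}$. The complex then breaks into finitely many pencils of finitely generated complexes over a polynomial ring, and generic freeness applies. Our operators $D_i$ come from the centrality of $[x,x]$ in the free Lie algebra on one odd generator. Knudsen--Miller--Tosteson \cite{KMT} used the same fact to prove extremal stability for trivial coefficients.

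\subsection{Manifolds without recurrence}

\begin{thm}[\textbf{Failure of recurrence}]\label{counter}
For every even $d\ge4$ there is a closed, connected, oriented, smooth $d$-manifold $M$ such that
\[\sum_{i\ge0}\lim_{n\to\infty}\dim H^i(\Conf_nM;\QQ)\,z^i\]
is not a rational function. Hence these stable Betti numbers satisfy no linear recurrence with constant coefficients, even for large $i$, and $\Phi^M_{(0)}(z,t)$ is not rational.
\end{thm}

\begin{rmk}[\textbf{Related works}]
With trivial coefficients the series is rational for surfaces \cite{DK} and in odd dimensions \cite{BCT}, so dimension four is the lowest possible. The quasi-polynomial behaviour found in \cite{KMT} concerns degrees near the top, and Theorem \ref{counter} shows that it has no analogue for the stable range. Our proof uses the determinantal quartics of Cayley and Oguiso (see \cite{FGGL}). The idea of extracting irrational asymptotics from an irrational ample cone is due to Cutkosky \cite{Cut}.
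\end{rmk}

\section{Configuration spaces of surfaces via highest weight vectors}

\subsection{General set-up}

For a graded Lie algebra $\mathfrak g$, let $\mathrm{CE}(\mathfrak g)=\Sym(\mathfrak g[1])$ be its Chevalley--Eilenberg chain complex. Its differential $\partial$ is the signed sum of all ways to replace two factors by their bracket. We use the following result.

\begin{thm*}[\textbf{Getzler \cite{Get2}, Knudsen \cite{Kn}, Petersen \cite{Pet}}]
Let $M$ be an oriented manifold of finite type and even dimension $d$. Let $A$ be a commutative model for its compactly supported rational cochains, with $A^j$ in homological degree $-j$. Let $\cL(E)$ be the free graded Lie algebra on a vector space $E$ placed in degree $d-1$. Then, naturally in $E$,
\begin{equation}\label{model}
\bigoplus_nH_*(\PConf_nM;\QQ)\otimes_{S_n}E^{\otimes n}\cong H_*\big(\mathrm{CE}(A\otimes\cL(E))\big).
\end{equation}
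If $\dim E=1$, one may always take $A=H^*_c(M;\QQ)$.
\end{thm*}

This is the Lie-theoretic description in the last section of \cite{Pet}, combined with Poincar\'e duality and evaluated on $E$. The final sentence is \cite[Theorem 1.1]{Kn}.

Let $M=\Sigma_{g,r}$. Closed surfaces are formal. For $r\ge1$, the one-point compactification of $M$ is homotopy equivalent to a wedge of $\Sigma_{g,0}$ with $r-1$ circles, so it is formal too. We may therefore take $A=H_c^*(M;\QQ)$. Explicitly,
\[A=\QQ1\oplus H\oplus\QQ\omega\quad(r=0),\qquad A=K\oplus H\oplus\QQ\omega\quad(r\ge1).\]
Here $H=H^1(\Sigma_{g,0};\QQ)$, the product $H\otimes H\to\QQ\omega$ is the symplectic form, and $K$ is an $(r-1)$-dimensional space in degree one which annihilates $A$.

Fix $\ld$ and put $k=|\ld|$. Let $\cL$ be free on $x,y_1,\dots,y_k$, all of degree one. Let $C$ be the part of $\mathrm{CE}(A\otimes\cL)$ of degree one in each $y_i$. Besides the homological degree it has two gradings, both preserved by $\partial$. The \emph{weight} is the number of letters $x,y_i$. The \emph{$A$-degree} is the total cohomological degree of the coefficients from $A$. In our series, $z$ records homological degree and $t$ records weight.

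By (\ref{model}), the weight $n$ part of $H_*(C)$ is $H_*(\PConf_nM)_{S_{n-k}}$. Let $\sigma\in S_k$ have $\ld_j$ cycles of length $j$, and put $c_\ld=\prod_jj^{\ld_j}\ld_j!$. The function ${X\choose\ld}$ is induced from $S_k\times S_{n-k}$, namely from the function which is $1$ when the first component is conjugate to $\sigma$ and $0$ otherwise. Frobenius reciprocity gives
\begin{equation}\label{trace}
\Phi_\ld^M(z,t)=c_\ld^{-1}\,\mathrm{tr}\big(\sigma\mid H_*(C)\big),
\end{equation}
where $\mathrm{tr}$ denotes the bigraded trace.

\subsection{A polynomial ring acting on the complex}

Write $\cL=\mathfrak l\ltimes\cL'$, where $\mathfrak l=\QQ x\oplus\QQ[x,x]$ and $\cL'$ is the ideal generated by the $y_i$. By Lazard elimination, $\cL'$ is free on the elements $\mathrm{ad}_x^j\,y_i$ with $j\ge0$. Define commuting derivations $D_1,\dots,D_k$ of $\cL$ by
\[D_ix=0,\qquad D_iy_i=\mathrm{ad}_x^2\,y_i,\qquad D_iy_j=0\quad(j\ne i).\]
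They act on $C$ by chain maps of degree $2$, weight $2$ and $A$-degree $0$. Since $D_i$ replaces the letter $\mathrm{ad}_x^jy_i$ by $\mathrm{ad}_x^{j+2}y_i$, the complex $C$ is free over $R=\QQ[D_1,\dots,D_k]$. More precisely,
\[C=R\otimes\Sym\big((A\otimes\mathfrak l)[1]\big)\otimes F_1,\]
where $F_1$ is the multilinear part of $\Sym((A\otimes\cL')[1])$ in which only the letters $y_i$ and $[x,y_i]$ occur. The space $F_1$ is finite-dimensional.

Let $v_a$ and $w_a$ be the generators given by $a\otimes x$ and $a\otimes[x,x]$. They have weights $1$ and $2$, and degrees $2-|a|$ and $3-|a|$. Thus the polynomial generators are $v_\omega$, the $w_a$ with $a\in A^1$, and, when $r=0$, also $v_1$. The last one can be removed, as in \cite{DK,Mag}.

\begin{lemma}\label{flat}
Let $r\le1$. There is a subcomplex
\[C^\flat=R\otimes\QQ[v_\omega]\otimes\Sym(H)\otimes F\subset C,\]
with $F$ finite-dimensional, which is stable under $\mathrm{Sp}(H)\times S_k$ and quasi-isomorphic to $C$. Here $\Sym(H)$ is the polynomial ring on the $w_a$ with $a\in H$.
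\end{lemma}
\begin{proof}
For $r=1$ take $C^\flat=C$. For $r=0$ take the span of the monomials divisible by neither $w_1$ nor $v_1^2$. This is a subcomplex, because $\partial$ never creates $v_1$, and creates $w_1$ only from $v_1^2$.

Write $A\otimes\cL=(1\otimes\mathfrak l)\ltimes\mathfrak g'$, where $\mathfrak g'=(A^{>0}\otimes\mathfrak l)\oplus(A\otimes\cL')$. Filter by the total weight of the factors $v_1$ and $w_1$. On associated graded complexes, $C^\flat\subset C$ becomes the multilinear part of
\[\langle1,v_1\rangle\otimes\mathrm{CE}(\mathfrak g')\subset\mathrm{CE}(\mathfrak l)\otimes\mathrm{CE}(\mathfrak g').\]
This is a quasi-isomorphism, since $1$ and $v_1$ form a basis of the homology of $\mathfrak l$.
\end{proof}

\begin{lemma}\label{pencil}
Let $V$ be a finitely generated free bigraded $R$-module with a compatible action of $S_k$. Suppose that $\partial_s=\partial+s\theta$ is an equivariant $R$-linear differential of bidegree $(-1,0)$ for each integer $s\ge0$. Then:
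\begin{enumerate}
\item[(a)] $\prod_j(1-(zt)^{2j})^{\ld_j}\cdot\mathrm{tr}(\sigma\mid H_*(V,\partial_s))$ is a Laurent polynomial;
\item[(b)] this trace is independent of $s$ for large $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homology is finitely generated over $R$. So it has a finite equivariant resolution by modules $R\otimes W$ with $\dim W<\infty$. The trace of $\sigma$ on $R$ is $\prod_j(1-(zt)^{2j})^{-\ld_j}$, which gives (a).

For (b), treat $s$ as a variable. The cokernel of $\partial_s$ on $V[s]$ is finitely generated over $R[s]$. By generic freeness, it becomes free over $\QQ[s,1/f]$ for some $f\ne0$. Each isotypic component of each bigraded piece of the cokernel is a direct summand, hence projective over $\QQ[s,1/f]$. So whenever $f(s)\ne0$, the map $\partial_s$ has its generic rank on all these components at once.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

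\paragraph{Step 1: highest weight vectors.}
Assume for now that $r\le1$ and $g\ge1$. Let $U$ be the unipotent radical of a Borel subgroup of $\mathrm{Sp}(H)$. Let $a_1\in H$ be a highest weight vector, of torus weight $\varepsilon_1$, and put $h=w_{a_1}$. Consider the $\QQ[h]$-module
\[W=(\Sym(H)\otimes F)^U.\]
It is torsion-free. Its part of polynomial degree $p$ has dimension equal to the number of irreducible summands of $\Sym^p(H)\otimes F$. That number is at most $\dim F$, because $\Sym^p(H)$ is irreducible. Hence $W$ is free of finite rank over $\QQ[h]$. Choose a basis $\{e_\iota\}$ which is homogeneous for all gradings and for the torus.

The complex $(C^\flat)^U$ has the $R$-basis $\{h^pv_\omega^me_\iota\}$. Let $C_{\nu,j}$ be its summand of torus weight $\nu$ and $A$-degree $j$, and let $V_\nu$ be the irreducible representation of highest weight $\nu$. Then
\begin{equation}\label{iso}
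H_*(C)=\bigoplus_{\nu,j}V_\nu\otimes H_*(C_{\nu,j}).
\end{equation}

Multiplication by $h$ changes $(\nu,j)$ by $(\varepsilon_1,1)$, and multiplication by $v_\omega$ changes it by $(0,2)$. These two vectors are independent. The pairs $(\nu,j)$ that occur lie in finitely many cosets of the lattice they span, and it suffices to treat one coset.

Choose an origin $(\nu_0,j_0)$ in this coset so that each $e_\iota$ belonging to it has coordinates $p_\iota,m_\iota\ge0$. Put $C(p,m)=C_{\nu_0+p\varepsilon_1,\;j_0+p+2m}$. This complex has the finite $R$-basis
\[h^{p-p_\iota}v_\omega^{m-m_\iota}e_\iota\qquad(p_\iota\le p,\ m_\iota\le m).\]
Let $\tau(p,m)$ be the trace of $\sigma$ on its homology. Put $p_0=\max p_\iota$ and $m_0=\max m_\iota$.

\paragraph{Step 2: dependence on $m$ and $p$.}
No bracket has a component along $\omega\otimes x$, so $\partial/\partial v_\omega$ commutes with $\partial$. For $m\ge m_0$ it is an equivariant isomorphism $C(p,m+1)\to C(p,m)$. Therefore
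\begin{equation}\label{m}
\tau(p,m+1)=t\,\tau(p,m)\qquad(m\ge m_0).
\end{equation}

The commutator $\vartheta=\partial h-h\partial$ is, up to sign, the adjoint action of $a_1\otimes[x,x]$. This action kills $h$, so $\vartheta$ commutes with $h$. Hence
\[\partial(h^sc)=h^s\partial c+s\,h^{s-1}\vartheta c .\]
Multiplication by $h^s$ is an equivariant isomorphism of $R$-modules $C(p_0,m)\to C(p_0+s,m)$. Under it, the differential of $C(p_0+s,m)$ becomes $\partial+s\,h^{-1}\vartheta$. Apply Lemma \ref{pencil}(b) for each $m\le m_0$, and use (\ref{m}) for larger $m$. We obtain $p_1$ such that
\begin{equation}\label{p}
\tau(p+1,m)=z^2t^2\,\tau(p,m)\qquad(p\ge p_1,\ m\ge0).
\end{equation}

\paragraph{Step 3: summation.}
By (\ref{iso}), our coset contributes $\sum_{p,m}\dim V_{\nu_0+p\varepsilon_1}\,\tau(p,m)$ to the trace in (\ref{trace}). Exactly $2g-1$ positive roots are not orthogonal to $\varepsilon_1$. By Weyl's formula, $\dim V_{\nu_0+p\varepsilon_1}$ is therefore a polynomial in $p$ of degree $2g-1$ for large $p$.

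By (\ref{m}) and (\ref{p}), multiplying the sum by $(1-t)(1-z^2t^2)^{2g}$ leaves a finite combination of the $\tau(p,m)$ with polynomial coefficients. Lemma \ref{pencil}(a) now proves the theorem for $r\le1$ and $g\ge1$. The numerator has no negative powers, because it is also a power series. If $g=0$, there is no $h$ and no index $p$, and (\ref{m}) with Lemma \ref{pencil}(a) suffices.

\paragraph{Step 4: more punctures.}
Let $r\ge2$. We use a splitting which is a form of Huang's theorem \cite{Hu}. The Lie algebra $A\otimes\cL$ is the product of the one for $\Sigma_{g,1}$ with the abelian Lie algebra $K\otimes\cL$. By Poincar\'e--Birkhoff--Witt, $\mathrm{CE}(K\otimes\cL)$ is the $(r-1)$-st tensor power of the tensor algebra on $x,y_1,\dots,y_k$.

The part of this tensor power that is multilinear in $j$ given letters $y_i$ is a free $\QQ[S_j]$-module. Its series is $j!{r+j-2\choose j}(zt)^j(1-zt)^{1-r-j}$. So only sets of fixed points of $\sigma$ contribute to the trace on this factor, and (\ref{trace}) gives
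\begin{equation}\label{punct}
\Phi_\ld^{\Sigma_{g,r}}=\sum_{j=0}^{\ld_1}{r+j-2\choose j}\frac{(zt)^j}{(1-zt)^{r-1+j}}\;\Phi^{\Sigma_{g,1}}_{(\ld_1-j,\ld_2,\dots)} .
\end{equation}
Since $(1-zt)^{r-1+j}(1-z^2t^2)^{2g+\ld_1-j}$ divides $(1-z^2t^2)^{b_1+\ld_1}$, the theorem follows. \qed

\subsection{Proof of Corollary \ref{rec}}

If $|\ld|\le k$, then at most $k/e$ cycles of $\sigma$ have length divisible by a given $e$. Hence $\prod_j(1-z^{2j})^{\ld_j}$ divides $\prod_{j\le k}(1-z^{2j})$. Put $s=zt$. By Theorem \ref{main}, the double generating function for $P$ has the form
\[\frac{\sum_et^ef_e(s)}{(1-t)Q(s)},\]
where the sum is over finitely many $e\in\ZZ$ and the $f_e$ are polynomials. In the variables $s$ and $t$, the coefficient of $t^c$ is $\sum_{e\le c}f_e(s)/Q(s)$. This coefficient is the series of the Betti numbers with $n=i+c$, which proves the first assertion. The rest follows because the zeros of $Q$ are roots of unity of multiplicity at most $b_1+k$. \qed

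\subsection{Proof of Theorem \ref{growth}}

First let $r=1$. Then $\omega\otimes x$ is central and is not a component of any bracket. So $C=\QQ[v_\omega]\otimes\bar C$ as complexes, where
\[\bar C=R\otimes\Sym(H)\otimes F_0\otimes F_1,\qquad F_0=\textstyle\bigwedge[v_a:a\in H]\otimes\bigwedge[w_\omega].\]
Let $T_k(z)$ be the Poincar\'e series of $H_*(\bar C)$. By (\ref{trace}), $T_k(z)=k!\sum_i\alpha_i\big({X_1\choose k}\big)z^i$.

\paragraph{Step 1: reduction to a generic fibre.}
The differential of $\bar C$ involves the $w_a$ with $a\in H$ only through the derivatives $\xi_a=\partial/\partial w_a$. Treat the $\xi_a$ as scalars, and put $\KK=\QQ(D,\xi)$. We obtain a finite-dimensional $\ZZ/2$-graded complex $\mathcal F=\KK\otimes F_0\otimes F_1$. We claim that
\begin{equation}\label{lim}
\lim_{z\to\pm1}(1-z^2)^{2g+k}\,T_k(z)=\dim H_{\rm even}(\mathcal F)\pm\dim H_{\rm odd}(\mathcal F).
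\end{equation}

For a finitely generated graded $R$-module, $(1-z^2)^k$ times the Poincar\'e series tends, as $z\to\pm1$, to the even rank plus or minus the odd rank. Let $\rho_j^\pm$ be this signed rank for the part of $H_*(\bar C)$ of $A$-degree $j$. By (\ref{iso}) and (\ref{p}), the left side of (\ref{lim}) equals
\[\lim_{u\to1}(1-u)^{2g}\sum_j\rho_j^\pm u^j.\]
The graded dual of $\QQ(D)\otimes_R\bar C$ is a finitely generated free complex over $\QQ(D)[\xi]$, in which each of the $2g$ variables $\xi_a$ has $A$-degree one. So this last limit is the signed rank of its homology over $\QQ(D)[\xi]$. That is the right side of (\ref{lim}).

\paragraph{Step 2: the generic fibre.}
The differential of $\mathcal F$ is $\partial_0+\partial_1+\partial_{01}$, where:
\begin{itemize}
\item $\partial_0$ acts on $F_0$ as a nonzero multiple of $w_\omega\Lambda$, with $\Lambda$ the contraction with the symplectic form;
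\item $\partial_1$ acts on $\KK\otimes F_1$ by the brackets within $A\otimes\cL'$ and by the adjoint action of $\xi\otimes[x,x]$, where $\xi$ is regarded as a nonzero vector in $\KK\otimes H$;
\item $\partial_{01}$ brackets a factor $v_a$ with a factor from $A\otimes\cL'$.
\end{itemize}
Each term raises the number of occurrences of $\omega$ by one.

Filter $(\KK\otimes F_1,\partial_1)$ by the number of factors. The associated graded complex is a sum, over set partitions of $\{1,\dots,k\}$, of tensor products of complexes $A\otimes\cL'_I$, one for each block $I$. Here $\cL'_I$ is the part of $\cL'$ multilinear in the $y_i$ with $i\in I$, with scalars extended to $\KK$. It has dimension $2^{|I|}(|I|-1)!$. The element $[x,x]$ acts on it by the nonzero scalar $2\sum_{i\in I}D_i$. So the homology of $A\otimes\cL'_I$ is $\xi^\perp\otimes\cL_I'$, where $\xi^\perp\subset\KK\otimes H$ has dimension $2g-1$.

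No $\omega$ survives, so there are no further differentials. Thus $H_*(\KK\otimes F_1)$ involves no $\omega$ and has dimension
\[2^k\sum_{\pi\in S_k}(2g-1)^{\#\text{cycles of }\pi}=2^k\,k!{2g+k-2\choose k}.\]

Next, $H_*(F_0)=\ker\Lambda\oplus w_\omega\,\mathrm{coker}\,\Lambda$. By the Lefschetz decomposition, $\ker\Lambda$ lies in exterior degrees $\le g$, the cokernel lies in exterior degrees $\ge g$, and both have dimension ${2g+1\choose g}$. Filter $\mathcal F$ by
\[\psi=\#\{\text{factors }v_a\}+2\,\#\{\text{factors }w_\omega\}.\]
This number is preserved by $\partial_0+\partial_1$ and lowered by $\partial_{01}$. The first page is $H_*(F_0)\otimes H_*(\KK\otimes F_1)$. A further differential raises the number of $\omega$'s, so it would go from $\psi\le g$ to $\psi\ge g+2$. This is impossible. Hence $H_*(\mathcal F)$ has dimension $2{2g+1\choose g}2^kk!{2g+k-2\choose k}$. Its Euler characteristic is zero, because that of $F_0$ is.

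\paragraph{Step 3: conclusion.}
By (\ref{lim}), for $r=1$ we have
\[\sum_i\alpha_i\Big({X_1\choose k}\Big)z^i\sim\frac2{4^g}{2g+1\choose g}{b_1+k-2\choose k}(1-z)^{-b_1-k}\qquad(z\to1).\]
The only other possible pole is at $z=-1$, and it has smaller order. Both statements extend to $r\ge2$ by (\ref{punct}) and the identity
\[\sum_j{r+j-2\choose j}{2g+k-j-2\choose k-j}={b_1+k-2\choose k}.\]
Finally, $P_\mu$ has degree $k$, and $P_\mu-f^\mu{X_1\choose k}$ is a combination of polynomials ${X\choose\ld}$ with $\sum_j\ld_j<k$. By Theorem \ref{main}, their stable series have only poles of order less than $b_1+k$, all at roots of unity. The theorem follows by partial fractions. \qed

\subsection{An example}\label{example}

Take the once-punctured torus and $P=X_1$, the character of the permutation representation. With $u=\mathrm{ad}_x$,
\[\bar C=F_0\otimes\Sym(H)\otimes(H\oplus\QQ\omega)\otimes\QQ[u].\]
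Cancel $v_{a_1}v_{a_2}$ against $w_\omega$. Two complexes remain, in which $F_0$ is replaced by $\langle1,v_{a_1},v_{a_2}\rangle$ and by $w_\omega\langle v_{a_1},v_{a_2},v_{a_1}v_{a_2}\rangle$. The connecting map from the second to the first vanishes, since it would produce two $\omega$'s.

In each of them the differential maps the $H$-part to the $\omega$-part. Up to nonzero scalars, it is $u$ times contraction with the $v_a$, plus $u^2$ times the divergence in the $w_a$. The divergence is surjective, and its kernel consists of the Hamiltonian vector fields. With $s=zt$, it follows that the two cokernels have series
\[\frac{t(1+2s+2s^2)}{(1-s^2)^2}\qquad\text{and}\qquad\frac{t^2s(2s+s^2+s^3+s^4)}{(1-s^2)^2}.\]
The kernels are then found by counting dimensions, and
\[\Phi^{\Sigma_{1,1}}_{(1)}=\frac{2s+3s^2-2s^4+t(1+s+2s^3-s^7)+t^2(2s^2-s^3-s^6)}{(1-t)(1-s)(1-s^2)^2}.\]
The stable Betti numbers are $1,4,11,18,29,40,54,\dots$. They are asymptotic to $\frac34i^2$, in agreement with Theorem \ref{growth}.

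\section{Failure of recurrence via a K3 surface}

In this section $d\ge4$ is even, and $\cP(V)$ denotes the Poincar\'e series of a graded vector space $V$.

\subsection{General set-up}

A trilinear form $c=(c_{ijk})$ on three copies of $\CC^4$ defines three quartic surfaces in $\PP^3$:
\[Y_1=\{\det c(x,-,-)=0\},\quad Y_2=\{\det c(-,x,-)=0\},\quad Y_3=\{\det c(-,-,x)=0\}.\]
Matrices of corank at least two have codimension four. So for general $c$ all three surfaces are smooth, by Bertini's theorem. Fix such a $c$ with integer entries.

Let $T$ be an oriented $(d+1)$-dimensional handlebody with one $0$-handle, eight $1$-handles and four $2$-handles, realizing the presentation
\[\Big\langle g_1,\dots,g_4,h_1,\dots,h_4\ \Big|\ \prod_{j,k}[g_j,h_k]^{c_{ijk}},\ \ 1\le i\le4\Big\rangle .\]
Then $H^1(T)$ has a basis $\{\beta_j,\gamma_k\}$ and $H^2(T)$ has a basis $\{\alpha'_i\}$ such that
\[\beta_j\gamma_k=\sum_ic_{ijk}\alpha_i',\qquad\beta_j\beta_{j'}=\gamma_k\gamma_{k'}=0.\]

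Put $M_0=\partial T$. Lefschetz duality gives exact sequences
\[0\to H^j(T)\to H^j(M_0)\to H_{d-j}(T)\to0.\]
So $H^*(M_0)$ has a basis consisting of $1$, the top class $\omega$, the classes $\beta_j,\gamma_k,\alpha'_i$, and classes $\beta'_j,\gamma'_k,\alpha_i$ dual to them under the Poincar\'e pairing. Products of three positive-degree classes from $T$ vanish. For degree reasons, the only nonzero triple products of positive-degree basis elements are therefore $\alpha_i\beta_j\gamma_k=c_{ijk}\omega$. By duality, the only nonzero products of positive-degree basis elements that land below degree $d$ are
\begin{equation}\label{products}
\beta_j\gamma_k=\sum_ic_{ijk}\alpha'_i,\qquad\alpha_i\beta_j=\pm\sum_kc_{ijk}\gamma_k',\qquad\alpha_i\gamma_k=\pm\sum_jc_{ijk}\beta_j'.
\end{equation}

Our manifold is the connected sum
\[M=M_0\,\#\,5\,(S^2\times S^{d-2}).\]
The essential part of its Chevalley--Eilenberg complex will be the differential graded algebra
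\[B=\QQ[x_i,p_j,q_k]\otimes\textstyle\bigwedge[\theta_j,\eta_k,s_i],\qquad1\le i,j,k\le4.\]
Its degrees are $|x_i|=2$, $|\theta_j|=|\eta_k|=d-1$, $|p_j|=|q_k|=d$ and $|s_i|=2d-3$. The differential vanishes on the $x_i,\theta_j,\eta_k$, and
\[\delta p_j=\sum_{i,k}c_{ijk}x_i\eta_k,\qquad\delta q_k=\sum_{i,j}c_{ijk}x_i\theta_j,\qquad\delta s_i=\sum_{j,k}c_{ijk}\theta_j\eta_k .\]

\begin{prop}\label{B}
There are $\rho_0\in\QQ(z)$ and an irrational number $\kappa$ such that
\[\cP(H^*B)=\rho_0(z)+\frac{\kappa+o(1)}{(1-z)^5}\qquad(z\to1^-).\]
\end{prop}

\subsection{Line bundles on a determinantal quartic}

We recall the Cayley--Oguiso construction \cite{FGGL}. Since $Y_1$ is smooth, the matrix $c(x,-,-)$ has rank exactly three at each $x\in Y_1$. Its two kernels define morphisms $Y_1\to Y_2$ and $Y_1\to Y_3$. These are isomorphisms, whose inverses are given by the same construction on $Y_2$ and $Y_3$. The adjugate of $c(x,-,-)$ is a matrix of cubics which has rank one everywhere on $Y_1$ and spans the tensor product of the two kernels. So the two pulled-back hyperplane classes add up to three times the hyperplane class of $Y_1$. The same holds on $Y_2$ and $Y_3$.

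Now go around the cycle $Y_1\to Y_2\to Y_3\to Y_1$ in both directions, and pull all hyperplane classes back to the K3 surface $Y=Y_1$. We obtain ample classes $L_n$, for $n\in\ZZ$, with
\[L_n^2=4,\qquad L_{n-1}+L_{n+1}=3L_n .\]
Here $L_0$ is the hyperplane class of $Y$, and the two kernel line bundles are $\cO_Y(-L_{\pm1})$. Squaring $L_{-1}=3L_0-L_1$ gives $L_0L_1=6$.

\begin{lemma}\label{k3}
Let $0\ne L\in\ZZ L_0+\ZZ L_1$. Then $L^2\ne0$, and $\cO_Y(L)$ has cohomology only in the following degree:
\[0\ \text{ if }L^2>0,\ LL_0>0;\qquad1\ \text{ if }L^2<0;\qquad2\ \text{ if }L^2>0,\ LL_0<0.\]
For every $L\in\ZZ L_0+\ZZ L_1$, the total dimension of the cohomology is $|2+L^2/2|$.
\end{lemma}
\begin{proof}
Put $\tau=(3+\sqrt5)/2$. Solving the recurrence gives $L_n=\tau^nN_++\tau^{-n}N_-$ for real classes $N_\pm$. These are limits of rescaled ample classes, so they are nef. From $L_n^2=4$ we get $N_\pm^2=0$ and $N_+N_-=2$.

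Write $L=uN_++vN_-$, so that $L^2=4uv$. The numbers $u$ and $v$ are conjugate in $\QQ(\sqrt5)$, so both are nonzero. If $u,v>0$, then $L$ is ample and Kodaira vanishing applies. The case $u,v<0$ follows by Serre duality. If $uv<0$, then each of $L$ and $-L$ meets one of the nef classes $N_\pm$ negatively. So neither is effective, and $H^0=H^2=0$. Riemann--Roch gives the dimension, and the formula also holds for $L=0$.
\end{proof}

\subsection{Proof of Proposition \ref{B}}

Let $\#x$, $\#p$, and so on, count the factors of each kind in a monomial. The differential preserves
\[m=\#x-\#\theta-\#\eta-2\#s,\qquad a=\#p+\#\eta+\#s,\qquad b=\#q+\#\theta+\#s .\]
It raises the \emph{position} $\ell=\#\theta+\#\eta+\#s\in[0,12]$ by one. The cohomological degree is $2m+d(a+b)+\ell$. Let $B(m,a,b)$ be the corresponding summand of $B$.

\paragraph{Step 1: $m<0$.}
Here $\#x$ is bounded, so this part of $B$ is a finite-dimensional space tensored with $\QQ[p,q]$. The differential commutes with all $\partial/\partial p_j$ and $\partial/\partial q_k$. The graded dual is thus a finitely generated complex over a polynomial ring, and its homology has a rational Poincar\'e series $\rho_0$.

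\paragraph{Step 2: passage to sheaves.}
Let $m\ge0$, and extend scalars to $\CC$. Regard the $x_i$ as coordinates on $\PP^3$. Then $B(m,a,b)$ is the complex of global sections of a complex of sums of line bundles $\cO(n)$ with $n\ge0$. These have no higher cohomology, so $H^*B(m,a,b)$ is the hypercohomology of that complex of sheaves.

Filter it by $j=\#s$. The $j$-th graded piece is a sum of ${4\choose j}$ copies of
\[\cK_{a-j}\otimes\cK'_{b-j}\otimes\cO(m+2j),\]
with positions shifted by $j$. Here $\cK_a$ is the $a$-th graded symmetric power of the two-term complex $\varphi=c(x,-,-):\cO^4\to\cO(1)^4$, whose source (the $p_j$) is even and whose target (the $\eta_k$) is odd. The complex $\cK'_b$ is defined in the same way from the transpose of $\varphi$. Both are zero when the index is negative.

Let $a\ge1$. Away from $Y$ the complex $\cK_a$ is exact. Near a point of $Y$, the map $\varphi$ is equivalent to $\mathrm{diag}(1,1,1,f)$, where $f$ is a local equation of $Y$. So locally $\cK_a$ is homotopy equivalent to $\cO\xrightarrow{af}\cO$. Hence $\cK_a$ has a single cohomology sheaf, in position one. This sheaf is a line bundle on $Y$, and it equals $\mathcal H^1(\cK_a|_Y)$.

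On $Y$ the map $\varphi$ has constant rank and kernel $\cO_Y(-L_1)$. Taking determinants shows that its cokernel is $\cO_Y(4L_0-L_1)$. So $\cK_a|_Y$ has cohomology sheaves $\cO_Y(-aL_1)$ and $\cO_Y(4L_0-aL_1)$, in positions $0$ and $1$. The same holds for $\cK'_b$, with $L_{-1}$ in place of $L_1$. Therefore, for $a,b\ge1$, the cohomology sheaves of $\cK_a\otimes\cK'_b$ are
\[\cO_Y(4\epsilon L_0-aL_1-bL_{-1})\quad\text{in position }\epsilon\in\{1,2\}.\]

\paragraph{Step 3: dimension estimate.}
Put $N=1+m+a+b$ and $L=mL_0-aL_1-bL_{-1}$. Then
\[L^2=(2m-3a-3b)^2-5(a-b)^2 .\]
We claim that, uniformly for $m\ge0$ and $a,b\ge5$,
\begin{equation}\label{est}
\dim H^*B(m,a,b)=16\,|L^2|+O(N).
\end{equation}

By Step 2, the cohomology sheaves of the graded pieces are $32$ line bundles on $Y$. Namely, there are ${4\choose j}$ copies of $\cO_Y(L+(5j+4\epsilon)L_0)$ in position $j+\epsilon$, for $0\le j\le4$ and $\epsilon\in\{1,2\}$. By Lemma \ref{k3}, their cohomology has total dimension $16|L^2|+O(N)$, and this bounds the left side of (\ref{est}) from above.

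Choose a constant $C_0$ with $|(L+yL_0)^2-L^2|\le C_0N$ for all real $0\le y\le28$. If $|L^2|\le C_0N$, then the upper bound already proves (\ref{est}). Otherwise the segment $L+yL_0$ avoids the cone of classes of square zero. By Lemma \ref{k3}, all $32$ line bundles then have cohomology in one and the same degree. So there is no cancellation within a graded piece. A differential between graded pieces goes from $(j,\epsilon)$ to $(j',\epsilon')$ with $j'<j$ and $j'+\epsilon'=j+\epsilon+1$. This forces $\epsilon'\ge\epsilon+2$, which is impossible. So (\ref{est}) holds.

If $a\le4$ or $b\le4$, the same filtration gives the bound $O(N^2)$. The only exception is $a=b\le4$, where $\cK_0\otimes\cK_0'=\cO$ occurs and the bound is $O(N^3)$.

\paragraph{Step 4: the leading coefficient.}
Put $z=e^{-\varepsilon}$. The error term in (\ref{est}), and the triples with $\min(a,b)\le4$, contribute $O(\varepsilon^{-4})$ to the Poincar\'e series. The main term is a Riemann sum. So the part with $m\ge0$ contributes $(\kappa+o(1))\varepsilon^{-5}$, where
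\[\kappa=16\int_{m,a,b\ge0}|L^2|\,e^{-2m-d(a+b)}\,dm\,da\,db .\]
Without the absolute value the integral is rational. Thus $\kappa\in\QQ+32J$, where $J$ is the integral of $-L^2e^{-2m-d(a+b)}$ over the region $L^2<0$.

Substitute $\sigma=a+b$, $y=|a-b|$ and $2m=3\sigma+\sqrt5\,yw$. The region becomes $\sigma\ge y\ge0$ and $|w|<1$; the condition $m\ge0$ is automatic because $\sqrt5<3$. Therefore
\begin{align*}
J&=\frac{5\sqrt5}2\int_{-1}^1\int_0^\infty\int_y^\infty(1-w^2)\,y^3e^{-(d+3)\sigma-\sqrt5\,yw}\,d\sigma\,dy\,dw\\
&=\frac{15\sqrt5}{d+3}\int_{-1}^1\frac{1-w^2}{(d+3+\sqrt5\,w)^4}\,dw
=\frac{20\sqrt5}{(d+3)\big((d+3)^2-5\big)^2}.
\end{align*}
So $\kappa$ is irrational. \qed

\subsection{Proof of Theorem \ref{counter}}

We use the dual of (\ref{model}) with $\dim E=1$ and $A=H^*(M;\QQ)$. It is the free graded commutative algebra on generators $v_a$ and $w_a$, where $a$ runs over a basis of $A$. These have weights $1$ and $2$, and degrees $d-|a|$ and $2d-1-|a|$. We have $\delta v_a=0$, and $\delta$ on the $w_a$ is the transpose of the cup product, up to nonzero scalars depending only on degrees.

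The only generator of degree zero is $v_\omega$. So the stable cohomology is computed by setting $v_\omega=1$. Let $\cP_M$ be its Poincar\'e series.

\paragraph{Step 1: removing the unit.}
Put $e=v_1$. Since $\delta w_1$ is a nonzero multiple of $e^2$, dividing by the ideal $(w_1,e^2)$ is a quasi-isomorphism. The quotient is $C^\circ\oplus eC^\circ$, where $C^\circ$ is the algebra on the remaining generators. For $y\in C^\circ$ we have
\[\delta y=\delta^\circ y+e\,\Delta y.\]
Here $\Delta$ is the derivation of degree $1-d$ which kills each $v_a$ and sends $w_a$ to a nonzero multiple of $v_a$. It squares to zero and anticommutes with $\delta^\circ$.

Let $\Delta_*$ be the induced differential on $H^*(C^\circ,\delta^\circ)$. Let $\cP^\circ$, $\mathcal I$ and $\mathcal E$ be the Poincar\'e series of $H^*(C^\circ)$, of the image of $\Delta_*$, and of the homology of $\Delta_*$. Then $\cP^\circ=(1+z^{d-1})\mathcal I+\mathcal E$. The long exact sequence for $eC^\circ\subset C^\circ\oplus eC^\circ$ gives
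\[\cP_M=\cP(\ker\Delta_*)+z^d\,\cP(\mathrm{coker}\,\Delta_*)=(1+z^{2d-1})\mathcal I+(1+z^d)\mathcal E.\]
Hence
\begin{equation}\label{PM}
\cP_M=\frac{1+z^{2d-1}}{1+z^{d-1}}\,\cP^\circ+O(\mathcal E)\qquad(z\to1^-).
\end{equation}

\paragraph{Step 2: the series $\cP^\circ$.}
Let $B'\subset C^\circ$ be generated by the $v_a$ and $w_a$ for the basis elements $a$ of $H^*(M_0)$ with $0<|a|<d$. By (\ref{products}), the elements
\[v_{\alpha_i},\ v_{\beta_j},\ v_{\gamma_k},\ w_{\beta_j'},\ w_{\gamma'_k},\ w_{\alpha'_i}\]
are, after rescaling, the generators $x_i,\theta_j,\eta_k,p_j,q_k,s_i$ of a copy of $B$. The other generators of $B'$ are cocycles, twelve of even degree and twelve of odd degree. So
\[\cP(H^*B')=\rho_1\,\cP(H^*B),\]
where $\rho_1\in\QQ(z)$ has a pole of order $12$ at $z=1$. Since $B'$ has $24$ even generators in all, $\cP(H^*B')=O((1-z)^{-24})$.

The five summands $S^2\times S^{d-2}$ give ten more basis elements of $A$. They contribute ten even cocycles $\xi_l$ (their $v$'s) and ten odd cocycles $\zeta_l$ (their $w$'s). Thus
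\[C^\circ=B'[\xi]\otimes\textstyle\bigwedge[\zeta]\otimes\bigwedge[w_\omega],\qquad\delta^\circ w_\omega=Q_0(\xi)+q_0,\]
where $Q_0$ is a nonzero quadratic form and $q_0\in B'$ is a cocycle.

Multiplication by $Q_0+[q_0]$ is injective on $Z=H^*(B')[\xi]$, as one sees from the terms of highest degree in $\xi$. Let $G$ be its cokernel. Then $H^*(C^\circ)=G\otimes\bigwedge[\zeta]$. It follows that
\begin{equation}\label{Po}
\cP^\circ=\rho_2\,\cP(H^*B),
\end{equation}
where $\rho_2\in\QQ(z)$ has a pole of order exactly $12+10-1=21$ at $z=1$.

\paragraph{Step 3: the series $\mathcal E$.}
On $G\otimes\bigwedge[\zeta]$ we have $\Delta_*=\Delta'+\Delta''$. The map $\Delta'$ comes from $B'$ and preserves the number of $\zeta$'s. After rescaling, $\Delta''$ is the Koszul differential $\sum_l\xi_l\,\partial/\partial\zeta_l$.

Filter by the cohomological degree minus $d-1$ times the number of $\zeta$'s. This quantity is preserved by $\Delta''$ and lowered by $\Delta'$. So $\mathcal E$ is bounded coefficientwise by the series of the Koszul homology $\mathrm{Tor}^{\QQ[\xi]}(G,\QQ)$. The free resolution $0\to Z\to Z\to G\to0$ shows that this homology is a subquotient of two shifted copies of $H^*(B')$. Hence $\mathcal E=O((1-z)^{-24})$.

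\paragraph{Step 4: conclusion.}
Put $\rho=\rho_2\,(1+z^{2d-1})/(1+z^{d-1})$. By (\ref{PM}), (\ref{Po}) and Step 3,
\[\cP_M/\rho=\cP(H^*B)+O((1-z)^{-3}).\]
Proposition \ref{B} now gives
\[\lim_{z\to1^-}(1-z)^5\big(\cP_M/\rho-\rho_0\big)=\kappa\notin\QQ .\]
If $\cP_M$ were a rational function, it would lie in $\QQ(z)$, because its coefficients are integers. The limit would then be rational. So $\cP_M$ is not rational.

Finally, $(1-t)\Phi^M_{(0)}$ lies in $\QQ[t][[z]]$ and specializes to $\cP_M$ at $t=1$. Suppose it were a quotient of coprime polynomials. The denominator could not be divisible by $t-1$, since the numerator would then be divisible too. So $\cP_M$ would be rational, a contradiction. Hence $\Phi^M_{(0)}$ is not rational. \qed

\end{document}
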